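\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\Cl}{\mathrm{C}\ell}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
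\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\title{Coarse Thom classes and submanifold obstructions to uniform positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel and Wulff showed that the coarse index of a submanifold obstructs uniformly positive scalar curvature if its Thom class lifts to a stable Higson corona. We replace the lift by a topological condition which it implies, and we remove all assumptions of bounded geometry. The main step is that the Dirac class of a complete spin $m$-manifold with $\scal>Cm^2/\lambda^2$ vanishes in the $\K$-homology of the nerve of any cover with Lebesgue number $\lambda$. The constant $C$ is universal and the order $m^2$ is optimal.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A submanifold $N$ of a complete spin manifold $M$ need not inherit positive scalar curvature from $M$. Nevertheless, if $N$ is suitably placed, then its index is an obstruction to such curvature on $M$. The prototype is Roe's theorem on partitioned manifolds \cite{Roe96}. It has been extended to codimension two \cite{HPS}, to multi-partitioned manifolds \cite{SZ} and to non-compact hypersurfaces \cite{HdK}. For closed $M$, topological transfer maps in higher codimension were constructed in \cite{Engel,NSZ}.

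Engel and Wulff \cite{EW} gave a general mechanism for arbitrary codimension. Let $i\colon N\to M$ be the inclusion and $\tau$ the Thom class of the $\K$-oriented normal bundle. Their main theorem assumes that $N$ is uniformly embedded, that the geometry near $N$ is bounded, and that $\tau$ lies in the image of the coarse co-assembly map $\mu_N$ away from $N$. A preimage of $\tau$ yields a wrong way map on the $\K$-theory of Roe algebras. Consequently, if
\[i_*\ind(D_N)\in\K_*(\Roe(N\subset M))\]
is non-zero, then no metric in the given quasi-isometry class has uniformly positive scalar curvature outside of a controlled neighborhood of $N$. They verify the lifting hypothesis for multi-partitioned manifolds and ask when else it holds.

The purpose of this article is to show that the obstruction does not need the lift. A class which lifts is pulled back from the nerves of arbitrarily coarse covers of $M$, and we shall use only this topological property. We call $\tau$ \emph{coarse} if it comes from such nerves as a class supported near $N$. We call it a \emph{coarse boundary} if, in addition, the classes on the nerves become zero once the support condition is forgotten. See Definition~\ref{def:coarse}. The following theorem holds in real and in complex $\K$-theory, and the operators may be twisted by a flat bundle of modules over a $\Roe$-algebra.

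\begin{thm}[Theorem~\ref{thm:main}]\label{thm:introA}
Let $(M,g)$ be a complete spin manifold and $N\subset M$ a properly embedded submanifold with $\K$-oriented normal bundle such that $i_*\ind(D_N)\neq0$. Let $g'$ be a complete metric for which the identity $(M,g')\to(M,g)$ is uniformly expansive.
\begin{enumerate}
\item[(i)] If $\tau$ is coarse, then $g'$ does not have uniformly positive scalar curvature.
\item[(ii)] If $\tau$ is a coarse boundary, then $g'$ does not have uniformly positive scalar curvature outside of any controlled neighborhood of $N$.
\end{enumerate}
\end{thm}

Nothing is assumed about the geometry of $M$, of $N$ or of the embedding. Some hypothesis on $\tau$ is unavoidable, as a point in $S^2\times\R$ shows. By Proposition~\ref{prop:lift}, every Thom class in the image of $\mu_N$ is a coarse boundary, so (ii) contains the obstruction of \cite{EW}. By Proposition~\ref{prop:contractible}, it also applies if the space $\R^r$ in the definition of a multi-partitioned manifold is replaced by any uniformly contractible manifold of bounded geometry. Corollary~\ref{cor:acyclic} is a rational statement under a purely homological assumption on $M$.

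Theorem~\ref{thm:introA} follows from a vanishing theorem in $\K$-homology. The traditional route to such a result is injectivity of the coarse assembly map, but a counterexample to the coarse Novikov conjecture has recently been given in \cite{OCN}. We bypass assembly and obtain the vanishing at an explicit scale.

\begin{thm}[Theorem~\ref{thm:nerve}]\label{thm:introB}
There is a universal constant $C$ with the following property. Let $M$ be a complete spin $m$-manifold and let $\Phi\colon M\to P$ be the map to the nerve of a cover with Lebesgue number $\lambda$. Then $\Phi_*[D_M]$ comes from the subcomplex spanned by the members which meet $\{\scal\le Cm^2/\lambda^2\}$. In particular, it vanishes if $\scal>Cm^2/\lambda^2$ everywhere.
\end{thm}

In contrast to estimates from quantitative $\K$-theory such as \cite{GY,WXY}, the multiplicity of the cover plays no role, and it may be unbounded. Round spheres show that the threshold is optimal up to the value of $C$ (Example~\ref{ex:sphere}). One consequence is that the rational filling radius of a closed spin manifold with $\scal\ge m(m-1)$ is bounded independently of $m$ (Corollary~\ref{cor:fill}).

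The closest earlier work consists of two recent developments. OpenAI proved rational inessentiality \cite{ORI} and Gromov's Urysohn width conjecture \cite{OW,OS} by enlarging the metric along graphs of prescribed mean curvature. Building on this, Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} proved that the Dirac class of a \emph{closed} spin manifold of positive scalar curvature vanishes in $\mathrm{KO}^\Gamma_*(\underline E\Gamma)$. Theorem~\ref{thm:introB} is a non-equivariant counterpart of their theorem which requires no cocompact action and is relative to the set where the curvature is small.

The geometric input is the stretching theorem in Section~\ref{sec:stretch}. We prove it in full, but its architecture is taken from \cite{OW,OS}. This includes the modified graph equation, the pinched obstacle, a pressure which depends on the weight, the reserve which is quadratic in the weight, and the telescoping of traces. Those papers separate pairs of sets at a scale which is an unspecified function of the dimension. Our additions are the two-term pressure \eqref{eq:pressure}, which gives the optimal order $m^2$, and an ordering of the steps which makes compactly supported deformations unnecessary. The result is a path of metrics, which we turn into a null-homotopy of Kasparov modules.

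We do not construct a wrong way map on Roe algebras, and we do not decide whether every coarse boundary lifts through $\mu_N$. Our constant $C$ is very large. The following also remains open here.

\begin{question}
Does Theorem~\ref{thm:introB} hold equivariantly for proper actions which are not cocompact?
\end{question}

\section{Recapitulation of $\K$-homology and nerves}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $m\ge2$ without boundary. A \emph{controlled neighborhood} of a subset is a neighborhood within bounded distance of it. A map is \emph{uniformly expansive} if it takes uniformly bounded families of sets to uniformly bounded families.

\subsection{$\K$-homology and the Thom class}

We work either in complex or in real $\K$-theory and refer to \cite{HR,Kasparov} for the facts in this subsection. Fix a separable unital $\Roe$-algebra $A$. For a second countable locally compact space $X$ put $\K_q(X)=\KK(\Cz(X),A\otimes\Cl_q)$. These groups are functorial for proper maps and invariant under proper homotopy. For closed $Y\subset X$ the sequence
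\begin{equation}\label{eq:exact}
\K_q(Y)\to\K_q(X)\to\K_q(X\setminus Y)
\end{equation}
is exact. For proper metric spaces there is an assembly map $\ind\colon\K_q(X)\to\K_q(\Roe(X;A))$, which is natural for continuous coarse maps.

If $M$ is spin, we fix a flat bundle of finitely generated projective Hilbert $A$-modules and write $D_M$ for the $\Cl_m$-linear Dirac operator twisted by it. Its class $[D_M]\in\K_m(M)$ does not depend on the metric, and $\ind[D_M]$ is its coarse index.

For closed $B\subset X$ let $\K^r(X,B)$ denote representable $\K$-theory. A class $\theta$ is given by a field of Fredholm operators which are invertible over $B$. If $Y\supset X\setminus B$ is closed, the part of the field over $X\setminus B$ defines a Kasparov module from $\Cz(Y)$ to $\Cz(X)$. This gives a cap product $\theta\cap{}\colon\K_q(X)\to\K_{q-r}(Y)$. For a proper map $f\colon(X',B')\to(X,B)$ with $f(Y')\subset Y$ it satisfies
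\begin{equation}\label{eq:cap}
f_*(f^*\theta\cap x)=\theta\cap f_*x .
\end{equation}

Let $N\subset M$ be a properly embedded submanifold of codimension $r\ge1$ with $\K$-oriented normal bundle, and put $M^R=\{x:\dist(x,N)\ge R\}$. For $R\ge1$, a tubular neighborhood disjoint from $M^1$ gives the Thom class $\tau^R\in\K^r(M,M^R)$. By the Thom isomorphism,
\begin{equation}\label{eq:thom}
\tau^R\cap[D_M]=i_*[D_N]
\end{equation}
in the $\K$-homology of the closed $R$-neighborhood of $N$. Here $D_N$ is twisted by the restricted flat bundle. Assembly takes this class to $i_*\ind(D_N)$ in $\K_*(\Roe(N\subset M;A))$, which is the $\K$-theory of the Roe algebra of $N$ with the subspace metric.

\subsection{Nerves}\label{sec:nerves}

A \emph{cover} $\cU=(U_j)_{j\in J}$ will mean a locally finite cover of $M$ by non-empty relatively compact open sets. It has \emph{Lebesgue number $\lambda$} if every open ball of radius $\lambda$ lies in a member. The balls of radius $2\lambda$ about a maximal $\lambda$-separated set are a uniformly bounded example.

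The nerve $P$ of $\cU$ is a locally finite complex. A subordinate partition of unity defines a proper map $\Phi\colon M\to P$, unique up to proper homotopy. For $Z\subset M$ let $P_Z$ be the full subcomplex spanned by the members which meet $Z$. Then $\Phi(Z)\subset P_Z$.

If $\cU$ is uniformly bounded, choose points $x_j\in U_j$ and define, in barycentric coordinates,
\[
d(v,v')=\|v-v'\|_1+\sup_{y\in M}\Bigl|\sum_j(v_j-v'_j)\dist(x_j,y)\Bigr| .
\]
Up to a uniform additive error, this is $\dist(x_j,x_k)$ whenever $v_j,v'_k>0$. Hence $d$ is a proper metric inducing the topology of $P$, and $\Phi$ is a coarse equivalence.

\section{Stretching the metric}\label{sec:stretch}

For a metric $h\ge g$ put $t=t_h=\log(\vol_h/\vol_g)\ge0$ and consider Perelman's weighted scalar curvature \cite{Perelman}
\[W(h)=\scal_h+2\Delta_ht-|dt|_h^2 .\]
In this section $\Div$ is the divergence with respect to the \emph{fixed} measure $\vol_g$, so that $\Div X=\Div_hX-X(t)$. Gradients, norms and covariant derivatives refer to $h$. No spin structure is needed.

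\begin{thm}\label{thm:stretch}
There is a universal constant $C_0$ with the following property. Let $(U_j)$ be a cover and let $L_j\subset U_j$ be compact sets with $\dist(L_j,M\setminus U_j)\ge\lambda$. Then there is a non-decreasing path of metrics $(g_s)_{s\ge0}$, continuous in $C^\infty_{\mathrm{loc}}$, with $g_0=g$ and
\[
W(g_s)\ge\scal_g-C_0\frac{m^2}{\lambda^2},\qquad
\lim_{s\to\infty}\dist_{g_s}(L_j,M\setminus U_j)=\infty\quad\text{for every }j.
\]
\end{thm}

\subsection{Stretching along a gradient}

Fix a smooth convex function $\kappa$ on $[0,\infty)$ with $\kappa=0$ on $[0,1]$ and $\kappa(z)=z-2$ for $z\ge3$. Then $0\le\kappa'\le1$ and $(z-2)_+\le\kappa(z)\le(z-1)_+$. For a parameter $0<a\le1$ define functions of $p\ge0$ by
\[l=\bigl(1+a^2p^2+\kappa(p^2)\bigr)^{-1/2},\qquad b=\sqrt{1-l^2}.\]
The quotient $b/p$ is a positive smooth function of $p^2$, and $b'>0$. Since $z\le2(1+\kappa(z))$, we have
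\begin{equation}\label{eq:flux}
pl\le\sqrt2,\qquad -2\le pl'/l\le0,\qquad 1/l\le2\max(1,p),\qquad b\le a\ \text{ if }p\le1 .
\end{equation}

For a smooth function $u$ we evaluate $l$ and $b$ at $p=|du|$ and put $X=X(du)=(b/p)\nabla u$. This is a smooth vector field with $|X|=b<1$. Hence
\begin{equation}\label{eq:hs}
h_s^{-1}=h^{-1}-s\,X\otimes X,\qquad0\le s\le1,
\end{equation}
defines an increasing path of metrics, and $|du|_{h_1}=pl\le\sqrt2$. Where $p>0$, let $\nu=\nabla u/p$ and let $\II$ be the second fundamental form of the level sets, so that $\tr\II=\Div_h\nu$. The next lemma is a form of the Schoen--Yau identity \cite{SY}, computed as in \cite{OS}.

\begin{lem}\label{lem:compare}
Put $w=\Div X$. Where $p>0$ we have $W(h_s)\ge W(h)+sQ$ with
\[Q=w^2+2b\,\nu w+(\nu b)^2+b^2|\II|^2 .\]
\end{lem}

\begin{proof}
Write locally $h=p^{-2}du^2+\gamma$, where $\gamma$ is the metric of the level sets. The Gauss equation and the variation formula for mean curvature give
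\begin{align*}
\scal_h&=\scal_\gamma-|\II|^2-(\tr\II)^2-2\nu(\tr\II)-2p\,\Delta_\gamma(1/p),\\
\Delta_ht&=\Delta_\gamma t+\nu\nu t+(\tr\II)\,\nu t-\langle\nabla^\gamma\log p,\nabla^\gamma t\rangle .
\end{align*}
With $H=\Div\nu=\tr\II-\nu t$ and $\bar t=t+\log p$, these combine to
\[
W(h)=\bigl(\scal_\gamma+2\Delta_\gamma\bar t-|\nabla^\gamma\bar t|^2\bigr)-|\nabla^\gamma\log p|^2-|\II|^2-H^2-2\nu H .
\]
Let $\beta=sb^2$ and $l_s=\sqrt{1-\beta}$. Passing to $h_s$ multiplies $p$, $\nu$ and $\II$ by $l_s$, replaces $H$ by $l_sH+\nu l_s$, and leaves $\gamma$ and $\bar t$ unchanged. Therefore
\begin{align*}
W(h_s)-W(h)={}&\beta\bigl(|\II|^2+H^2+2\nu H\bigr)+2H\nu\beta+\nu\nu\beta\\
&+(\nu l_s)^2+|\nabla^\gamma\log p|^2-|\nabla^\gamma\log(l_sp)|^2 .
\end{align*}
The first line equals $sQ$, because $w=\nu b+bH$. The second line is non-negative, because $pl_s'/l_s=(sl^2/l_s^2)\,pl'/l$ lies in $[-2,0]$.
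\end{proof}

\subsection{The equation}

Let $\rho_0\ge1$ be a universal constant, to be chosen at the end of the section, and write $\rho=\rho_0+t/m$. For $R>0$ and $|\xi|<1$ define the pressure
\begin{equation}\label{eq:pressure}
\Pi(\xi,t)=\frac m{10R}\Bigl(\rho\,\xi+\frac{\varphi(\xi)}\rho\Bigr),\qquad\varphi(\xi)=\frac\xi{(1-\xi^2)^9}.
\end{equation}
It is odd in $\xi$, satisfies $\Pi_\xi>0$, and has poles at $\xi=\pm1$. For $0<\delta\le1$ put $\bar b=\sqrt{b^2+\delta^2}$.

\begin{lem}\label{lem:exist}
Let $h\ge g$, and let $F$ and $\eta>0$ be smooth functions on $M$. There is a smooth function $u$ on $M$ such that $\xi=(u-F)/\eta$ satisfies $|\xi|<1$ and
\begin{equation}\label{eq:pde}
\Div X(du)=\bar b(|du|)\,\Pi(\xi,t).
\end{equation}
\end{lem}

\begin{proof}
The equation is elliptic, since $b/p$ and $b'$ are positive. We first prove interior estimates. Let $0\le\zeta\le1$ be a smooth function with compact support. In this proof, constants depend only on $\zeta$, on the parameters and on the data near $\supp\zeta$. They are uniform if $F$ is replaced by $\sigma F$ with $\sigma\in[0,1]$.

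\emph{Height.} Let $u_\varepsilon=F+\eta(1-\varepsilon\zeta)$ with $0<\varepsilon\le1$. Suppose that $u-u_\varepsilon$ is positive somewhere. Then it has a positive maximum, at a point where $\zeta>0$ and $\xi>1-\varepsilon$. At this point ellipticity gives
\[\delta\,\Pi(1-\varepsilon,t)\le\Div X(du)\le\Div X(du_\varepsilon)\le c\]
with $c$ independent of $\varepsilon$. This is impossible for small $\varepsilon$. Together with the symmetric argument, we obtain $|\xi|\le1-\varepsilon$ on $\{\zeta=1\}$.

\emph{Gradient.} By the height estimate for a larger cut-off, $\Pi$, $\Pi_\xi$ and $\Pi_t$ are bounded on $\supp\zeta$. Consider a positive maximum of $\zeta^2p$. We may assume $p\ge2$ there. In this range $b^2\ge2/3$, and both $b^2$ and $k=pb'/b>0$ are bounded with bounded derivatives in $q=\log p$. From $\nabla_\nu\nu=\nabla^\gamma q$ we get
\begin{gather*}
\nabla_XX=\Lambda\nabla q,\qquad\Lambda=b^2\bigl(1+(k-1)\,\nu\otimes\nu\bigr)\ge0,\\
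\tr(\nabla X\circ\nabla X)=b^2|\II|^2+(\nu b)^2+2b^2k|\nabla^\gamma q|^2\ge\tfrac23|\II|^2 .
\end{gather*}
We insert this into Bochner's identity
\[\Div(\nabla_XX)=X(\Div X)+\tr(\nabla X\circ\nabla X)+(\Ric+\Hess t)(X,X).\]
At the maximum, $|\nabla q|\le c/\zeta$ and $\Hess q\le c\,\zeta^{-2}h$. Moreover $|\nabla\Lambda|\le c(|\nabla q|+|\II|)$. So the left hand side is at most $c(\zeta^{-2}+|\II|/\zeta)$. Differentiating \eqref{eq:pde} and using $\eta\,\nu\xi=p-\nu F-\xi\,\nu\eta$ gives $X(\Div X)\ge c'p-c/\zeta$ with $c'>0$. Hence
\[c'p+\tfrac23|\II|^2\le c\bigl(\zeta^{-2}+|\II|/\zeta\bigr),\]
which bounds $\zeta^2p$.

The equation is now locally uniformly elliptic. The H\"older estimate for the gradient and Schauder theory \cite[Chapters 13 and 6]{GT} give interior bounds of all orders.

On a closed manifold we apply the continuity method to $\sigma F$. For $\sigma=0$ the function $u=0$ is a solution. The linearization has zeroth order coefficient $-\bar b\,\Pi_\xi/\eta<0$, so it is invertible. This gives openness, and the estimates give closedness.

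If $M$ is not compact, exhaust it by compact domains. Embed each of them in a closed manifold by doubling a larger domain, extend the data $g\le h$, $F$ and $\eta>0$, and solve the equation there. By the interior estimates, a subsequence of the solutions converges in $C^\infty_{\mathrm{loc}}$ to a solution with $|\xi|<1$.
\end{proof}

\subsection{The curvature estimate for one step}

\begin{prop}\label{prop:step}
There is a universal constant $C_1\ge1$, independent of $\rho_0$, with the following property. Let $h\ge g$, $R>0$ and $0<\delta\le1$. Let $F,\eta$ be smooth functions with
\[|dF|\le10,\qquad|d\eta|\le\tfrac14,\qquad0<\inf\eta\le\eta\le R,\qquad\eta=R\text{ on }\supp F .\]
Take $a=\delta\inf\eta/R$ and a solution $u$ of \eqref{eq:pde}. Let $\rho$ and $\rho'$ belong to $h$ and $h_1$, respectively. Then the path \eqref{eq:hs} satisfies $W(h_s)\ge W(h)+sG$, where
\[
G=\frac{m^2}{80R^2}\Bigl[\frac R\eta\bigl(\rho'^2-\rho^2\bigr)-\frac{C_1}m\,\rho^{3/2}\bigl(X(F)^2+\delta^2\bigr)\Bigr].
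\]
\end{prop}

\begin{proof}
In the interior of $\{p=0\}$ we have $h_s=h$ and $G\le0$. By continuity and Lemma~\ref{lem:compare}, it suffices to prove $Q\ge G$ where $p>0$.

Put $\vartheta=b^2/\bar b^2\in[0,1]$. We differentiate $w=\bar b\,\Pi$ and eliminate $\nu t$ by means of $b\,\nu t=b\tr\II+\nu b-w$. This gives
\begin{align*}
Q={}&\bar b^2(\Pi^2-2\Pi\Pi_t)+2b\bar b\,\Pi_\xi\,\nu\xi\\
&+\bigl[(\nu b)^2+2\bar b(\vartheta\Pi+\Pi_t)\,\nu b\bigr]+\bigl[b^2|\II|^2+2b\bar b\,\Pi_t\tr\II\bigr].
\end{align*}
The two brackets are at least $-\bar b^2(\vartheta\Pi+\Pi_t)^2$ and $-(m-1)\bar b^2\Pi_t^2$. Thus
\[Q\ge\bar b^2\bigl(-2(1+\vartheta)\Pi\Pi_t-m\Pi_t^2\bigr)+2b\bar b\,\Pi_\xi\,\nu\xi .\]
For the pressure \eqref{eq:pressure} the mixed terms of $\Pi\Pi_t$ cancel. With $\Theta=m/(10R^2)$ and $\xi\varphi\ge0$,
\[
\Pi\Pi_t=\frac\Theta{10}\Bigl(\rho\xi^2-\frac{\varphi^2}{\rho^3}\Bigr),\qquad
m\Pi_t^2\le\frac\Theta{10}\Bigl(\xi^2+\frac{\varphi^2}{\rho^4}\Bigr).
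\]
Since $\rho\ge1$, we arrive at
\begin{equation}\label{eq:key}
\frac Q\Theta\ge\bar b^2\Bigl(\frac{\varphi^2}{10\rho^3}-\frac\rho2\Bigr)+2b\bar b\Bigl(\rho+\frac{\varphi'}\rho\Bigr)\frac R\eta\bigl(p-\nu F-\xi\,\nu\eta\bigr).
\end{equation}

We need two elementary inequalities. First, there is a universal $c_1$ with
\begin{equation}\label{eq:absorb}
\frac{\varphi^2}{10\rho^3}-\frac\rho2-24\Bigl(\rho+\frac{\varphi'}\rho\Bigr)\ge-c_1\rho^{3/2}.
\end{equation}
Indeed, with $z=(1-\xi^2)^{-1}$ we have $0<\varphi'\le18z^{10}$, and $\varphi^2\ge z^{18}/2$ if $z\ge2$. If $z^8\ge8640\rho^2$, the first term dominates $24\varphi'/\rho$. Otherwise $24\varphi'/\rho\le432\cdot8640^{5/4}\rho^{3/2}$.

Second, put $y=1/l$, so that $\rho'=\rho+m^{-1}\log y$. Both $2\log y$ and $(\log y)^2$ are at most $y-1/y=b^2y$. By \eqref{eq:flux},
\begin{equation}\label{eq:increment}
I:=\frac m8\bigl(\rho'^2-\rho^2\bigr)\le\frac14\rho\,b^2y\le\frac12\rho\,b^2\max(1,p).
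\end{equation}
The claim $Q\ge G$ reads $Q/\Theta\ge IR/\eta-\frac18C_1\rho^{3/2}(X(F)^2+\delta^2)$. There are three cases.

\emph{Case 1: $p\ge1$ and $\nu F\le p/4$.} The last factor in \eqref{eq:key} is at least $p/2$. Hence
\[Q/\Theta\ge b^2\rho\,p\,R/\eta-\tfrac12(b^2+\delta^2)\rho\ge IR/\eta-\delta^2\rho .\]

\emph{Case 2: $p\ge1$ and $\nu F>p/4$.} The point lies in $\supp F$, so $\eta=R$ and $d\eta=0$. The last factor in \eqref{eq:key} is at least $-10$, and \eqref{eq:absorb} gives $Q/\Theta\ge-c_1(b^2+\delta^2)\rho^{3/2}$. Since $p<40$, we have $I\le20\rho b^2$. Since $\nu F>1/4$, we have $b^2\le16X(F)^2$. The claim follows if $C_1\ge128(c_1+20)$.

\emph{Case 3: $p<1$.} Now $b\le a$, so $bR/\eta\le\delta\le\bar b$ and $\bar b^2\le2\delta^2$. The last factor in \eqref{eq:key} is at least $-12$, and \eqref{eq:absorb} gives $Q/\Theta\ge-2c_1\delta^2\rho^{3/2}$. Finally $IR/\eta\le\delta^2\rho$ by \eqref{eq:increment}.
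\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
We perform one step for each pair $(j,k)$ with $j\in J$ and $k\ge0$, and call $k$ its \emph{level}. It will raise the lower bound for the distance between $L_j$ and $M\setminus U_j$ from $d_k=2^k\lambda$ to $d_{k+1}$.

\emph{The order of the steps.} Each $U_j$ meets only finitely many members. So there is a function $\alpha\colon J\to\mathbb N$ with finite fibers and $|\alpha(j)-\alpha(j')|\le1$ whenever $U_j\cap U_{j'}\neq\emptyset$. Enumerate the pairs in the lexicographic order of $(\alpha(j)+k,k)$, breaking ties arbitrarily. Then
\begin{equation}\label{eq:order}
(j',k')\text{ precedes }(j,k)\quad\text{whenever }k'<k\text{ and }U_j\cap U_{j'}\ne\emptyset .
\end{equation}

\emph{One step.} Suppose that $(j,k)$ is the $n$-th pair. Let $\tilde h$ be the metric obtained right after step $(j,k-1)$, or $\tilde h=g$ if $k=0$. Inductively $\dist_{\tilde h}(L_j,M\setminus U_j)\ge d_k$. Put $R=d_k/10$. By smoothing functions of $\dist_{\tilde h}(\cdot,L_j)$ we find
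\begin{itemize}
\item $F_n$ with $F_n=4d_k$ on $L_j$, support in the $(d_k/2)$-neighborhood of $L_j$, and $|dF_n|_{\tilde h}\le10$;
\item $\eta_n\in[4^{-k}R,R]$, equal to $R$ on that neighborhood and to $4^{-k}R$ outside of $U_j$, with $|d\eta_n|_{\tilde h}\le1/4$.
\end{itemize}
The gradient bounds persist for the current metric $g_{n-1}\ge\tilde h$. Apply Proposition~\ref{prop:step} to $g_{n-1}$ with $\delta=4^{-n}$. We obtain $u_n$, $X_n$, $G_n$ and a path $g_s$, $s\in[n-1,n]$. Since $|u_n-F_n|<R$ and $|du_n|_{g_n}\le\sqrt2$,
\[\dist_{g_n}(L_j,M\setminus U_j)\ge(4d_k-2R)/\sqrt2\ge d_{k+1}.\]
This proves the assertion about distances.

\emph{The total loss.} Put $e_k=\frac54\,4^{-k}m^2/\lambda^2$, which is the factor $m^2/(80R^2)$ at level $k$. It remains to prove
\begin{equation}\label{eq:total}
G_1(x)+\dots+G_{\bar n}(x)\ge-e_0\rho_0^2\qquad\text{for all }x\in M\text{ and }\bar n\ge0,
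\end{equation}
because $W(g_s)-\scal_g$ is bounded below by a convex combination of two such sums.

Say that $(j,k)$ \emph{involves} $x$ if $x\in U_j$. Let $n_0=0$ and let $n_{k+1}$ be the position of the last step of level $k$ which involves $x$. By \eqref{eq:order} the $n_k$ increase strictly, and the steps in the window $n_k<n\le n_{k+1}$ which involve $x$ are exactly those of level $k$. Let $T_k$ be the value of $\rho$ at $x$ after step $\min(n_k,\bar n)$. We estimate the three terms of $G_n(x)$ over the steps $n\le\bar n$ of this window.

The coefficient of $\rho'^2-\rho^2\ge0$ is at least $e_k$ if the step involves $x$. Otherwise it equals $e_0\ge e_k$, by the choice of $\eta_n$. So these terms add up to at least $e_k(T_{k+1}^2-T_k^2)$.

The term $X_n(F_n)^2$ vanishes at $x$ unless the step involves $x$. In that case $F_n$ was built from a metric $\tilde h\le h_*:=g_{n_k}$. Hence, by \eqref{eq:hs},
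\[X_n(F_n)^2\le100\,h_*(X_n,X_n)=100\bigl(\tr_{g_{n-1}}h_*-\tr_{g_n}h_*\bigr).\]
Over the window this telescopes to at most $100m$.

Finally, $n>k$ in the window. So the product of $\delta^2$ with the factor $m^2/(80R^2)$ of step $n$ is at most $16^{-n}e_0\le4^{-n}e_k$, and these products add up to at most $e_k$.

The sequence $T_k\ge\rho_0$ is eventually constant, and $e_k-e_{k+1}=\frac34e_k$. Summation by parts gives
\begin{align*}
\sum_{n\le\bar n}G_n(x)&\ge\sum_ke_k\Bigl(T_{k+1}^2-T_k^2-101C_1T_{k+1}^{3/2}\Bigr)\\
&=-e_0\rho_0^2+\sum_ke_k\Bigl(\tfrac34T_{k+1}^2-101C_1T_{k+1}^{3/2}\Bigr).
\end{align*}
For $\rho_0=(202C_1)^2$ the last sum is non-negative. This proves \eqref{eq:total} and the theorem with $C_0=\frac54\rho_0^2$.
\end{proof}

\section{The Dirac class in the nerve}

From now on $M$ is spin and $C=C_0+4$.

\begin{thm}\label{thm:nerve}
Let $\cU$ be a cover with Lebesgue number $\lambda$ and put $Z=\{\scal_g\le Cm^2/\lambda^2\}$. Then $\Phi_*[D_M]$ lies in the image of $\K_m(P_Z)\to\K_m(P)$.
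\end{thm}

\begin{proof}
The compact sets $L_j=\{x:\dist(x,M\setminus U_j)\ge\lambda\}$ cover $M$. Let $g_s$ be the path from Theorem~\ref{thm:stretch}. All $g_s\ge g$ are complete, and $W(g_s)\ge4\varepsilon^2$ outside of $Z$, where $\varepsilon=m/\lambda$.

\emph{A path of maps.} For $n\ge0$ choose smooth functions $\psi_j^n\colon M\to[0,1]$ with compact support in $U_j$, equal to $1$ on $L_j$, and with $|d\psi_j^n|_{g_n}\le2/\dist_{g_n}(L_j,M\setminus U_j)$. Let $\psi_{j,s}$ equal $\psi_j^0$ for $s\in[0,1]$ and interpolate linearly from $\psi_j^n$ to $\psi_j^{n+1}$ for $s\in[n+1,n+2]$. Then $\sup|d\psi_{j,s}|_{g_s}\to0$ for each $j$, and $\sum_j\psi_{j,s}\ge1$. Normalizing, we obtain a proper homotopy $\Phi_s\colon M\to P$ of maps subordinate to $\cU$.

Let $f$ be a function with compact support in $P\setminus P_Z$ which depends smoothly on finitely many barycentric coordinates. Such functions form a dense subalgebra of $\Cz(P\setminus P_Z)$. The functions $f_s=f\circ\Phi_s$ are smooth and their supports miss $Z$. These supports lie in one compact set, which meets only finitely many $U_j$. Therefore
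\begin{equation}\label{eq:slow}
\|df_s\|:=\sup|df_s|_{g_s}\longrightarrow0\qquad(s\to\infty).
\end{equation}

\emph{A path of operators.} Identify the spinor bundles of the $g_s$ by the canonical isometries \cite{BG}. Let $\mathcal H$ be the Hilbert $A\otimes\Cl_m$-module of $L^2$-sections with respect to $\vol_g$, and put $D_s=e^{t/2}D_{g_s}e^{-t/2}$ with $t=t_{g_s}$. This operator is unitarily equivalent to the twisted Dirac operator of $g_s$. It is thus self-adjoint and regular, and the smooth compactly supported sections form a core \cite{HPS,Ebert}. For such a section $\phi$, the Schr\"odinger--Lichnerowicz formula and an integration by parts give
\begin{equation}\label{eq:lich}
\langle D_s\phi,D_s\phi\rangle=\int_M\Bigl(\langle\nabla\phi,\nabla\phi\rangle_{g_s}+\tfrac14W(g_s)\langle\phi,\phi\rangle\Bigr)\vol_g .
\end{equation}

The map $s\mapsto D_s\phi$ is continuous on the common core. By a partition of unity in $s$, the families $D_s\pm i$ have dense range in $\mathrm C([0,n],\mathcal H)$. So $(D_s)$ is a regular self-adjoint operator on this module. For $\zeta\in C_c^\infty(M)$, the parametrix construction gives compactly supported operators $E_s,E_s'$ of order $-1$, norm continuous in $s$, with $\zeta=E_s(D_s\pm i)+E'_s$. Hence
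\[\zeta(D_s\pm i)^{-1}=E_s+E_s'(D_s\pm i)^{-1}\]
is a norm continuous family of compact operators. Also, $[D_s,f_s]$ is Clifford multiplication by $df_s$.

Choose a smooth odd function $\chi\colon\R\to[-1,1]$ which equals $1$ on $[\varepsilon/2,\infty)$, and put $\omega=1-\chi^2$. By the theorem of Baaj and Julg \cite{BJ}, applied over each interval $[0,n]$, the families $[\chi(D_s),f_s]$ and $f_s\,\omega(D_s)$ are compact and norm continuous.

\emph{Both families tend to zero.} From $\|[e^{i\sigma D_s},f_s]\|\le|\sigma|\,\|df_s\|$ and Fourier inversion we get
\[\|[\chi(D_s),f_s]\|\le\tfrac1{2\pi}\|\widehat{\chi'}\|_{L^1}\,\|df_s\| .\]
For the second family we use a variant of Roe's partial vanishing argument \cite{Roe16}. Since $\supp f_s$ misses $Z$, formula \eqref{eq:lich} implies $\varepsilon\|f_s\phi\|\le\|D_sf_s\phi\|$ for all $\phi$ in the domain of $D_s$. As $\omega$ is supported in $[-\varepsilon/2,\varepsilon/2]$, it follows that
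\[
\varepsilon\|f_s\omega(D_s)\|\le\|f_s\omega(D_s)D_s\|+\|df_s\|\le\tfrac\varepsilon2\|f_s\omega(D_s)\|+\|df_s\| .
\]
By \eqref{eq:slow}, both norms tend to zero.

Consequently $\bigl(\Cz([0,\infty),\mathcal H),\ f\mapsto(f_s)_s,\ (\chi(D_s))_s\bigr)$ is a Kasparov module for $\Cz(P\setminus P_Z)$ and the contractible algebra $\Cz([0,\infty))\otimes A\otimes\Cl_m$. Its evaluation at $s=0$ represents the image of $\Phi_*[D_M]$ in $\K_m(P\setminus P_Z)$. This image is therefore zero, and \eqref{eq:exact} finishes the proof.
\end{proof}

\begin{example}\label{ex:sphere}
Cover the unit sphere $S^m$ by the open balls of radius $3/2$ about a finite $1/2$-dense set. This cover has Lebesgue number $1$. Its members are convex, so $\Phi$ is a homotopy equivalence and the untwisted class $\Phi_*[D_{S^m}]$ is non-zero. Thus $Cm^2$ cannot be replaced by any number smaller than $m(m-1)$.
\end{example}

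\section{Relation to the Thom class}

Let $N\subset M$ be properly embedded, of codimension $r\ge1$ and with $\K$-oriented normal bundle. We abbreviate $P^R=P_{M^R}$, so that $\Phi$ is a map of pairs $(M,M^R)\to(P,P^R)$.

\begin{defn}\label{def:coarse}
The Thom class is \emph{coarse} if for every $\lambda>0$ there are a uniformly bounded cover with Lebesgue number $\lambda$, a number $R\ge1$ and a class $\theta\in\K^r(P,P^R)$ with $\Phi^*\theta=\tau^R$. It is a \emph{coarse boundary} if $\theta$ can always be chosen to map to zero in $\K^r(P)$.
\end{defn}

We first compare this with the hypothesis of \cite{EW}. There, $\bar{\mathfrak c}_N(M)$ is the norm closure of the bounded smooth functions from $M$ to the compact operators whose gradient is bounded and tends to zero as $\dist(\cdot,N)\to\infty$. The functions which themselves tend to zero form an ideal $\mathcal A_0$ with quotient $\mathfrak c_N(M)$. The co-assembly map $\mu_N$ is the boundary map of this extension. We regard the Clifford coefficients of \cite{EW} as a shift of degree.

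\begin{prop}\label{prop:lift}
In the complex setting of \cite{EW}, a Thom class in the image of $\mu_N$ is a coarse boundary.
\end{prop}

\begin{proof}
Depending on the parity of $r$, a preimage is represented by a unitary or by a projection, up to a scalar class, over the unitization of $\mathfrak c_N(M)$. Lift it to a matrix valued function $v$ on $M$, self-adjoint in the second case. As $R\to\infty$, the values of $v$ on $M^R$ approach unitaries, respectively projections, uniformly. Thus $v$ defines a class $[v]\in\K^{r-1}(M^R)$ for large $R$.

Forgetting the gradient conditions gives a map $\K_*(\mathcal A_0)\to\varinjlim_R\K^{-*}(M,M^R)$. It takes the Thom class of \cite{EW} to $(\tau^R)_R$. It takes the image of our class under $\mu_N$ to $\pm\partial[v]$, since both boundary maps are computed from the lift $v$. Hence $\tau^R=\pm\partial[v]$ for large $R$.

Now take any uniformly bounded cover. Let $\hat v$ be the function on $P$ which is affine on simplices and has the value $v(x_j)$ at the $j$-th vertex. The oscillation of $v$ on the members which meet $M^R$ tends to zero uniformly as $R\to\infty$. So, for large $R$, the function $\hat v$ defines a class in $\K^{r-1}(P^R)$, and $\hat v\circ\Phi$ is so close to $v$ on $M^R$ that $\Phi^*[\hat v]=[v]$. Put $\theta=\pm\partial[\hat v]$.
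\end{proof}

Recall that $Y$ is \emph{uniformly contractible} if for each $R$ there is $R'$ such that every $R$-ball contracts in the concentric $R'$-ball.

\begin{prop}\label{prop:contractible}
Let $Y$ be a complete, uniformly contractible manifold of bounded geometry. Let $N_0\subset Y$ be a properly embedded submanifold of codimension $r\ge1$ with $\K$-oriented normal bundle. Let $f\colon M\to Y$ be continuous and uniformly expansive, and smooth and transverse to $N_0$ near $N=f^{-1}(N_0)$. Assume that preimages of controlled neighborhoods of $N_0$ are controlled neighborhoods of $N$. Then the Thom class of $N$ is a coarse boundary.
\end{prop}

\begin{proof}
Take any uniformly bounded cover $\cU$ of $M$. The sets $f(U_j)$ are uniformly bounded. By bounded geometry they refine a uniformly bounded cover of $Y$ whose nerve $P'$ is finite dimensional. This gives a simplicial map $P\to P'$.

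By uniform contractibility and induction over the finitely many skeleta, there is a map $P'\to Y$ which sends each vertex into its member and the simplices to uniformly bounded sets. Let $\hat f\colon P\to Y$ be the composition. Then $\hat f\circ\Phi$ is at bounded distance from $f$. The same induction, over a fine triangulation of $M$, gives a homotopy between these two maps with uniformly bounded tracks.

Let $\tau_0\in\K^r(Y,Y\setminus T)$ be the Thom class of $N_0$, for a controlled open tubular neighborhood $T\ne Y$. For large $R$, the homotopy keeps $M^R$ outside of $T$, and $\hat f(P^R)$ misses $T$. So $\theta=\hat f^*\tau_0$ satisfies $\Phi^*\theta=f^*\tau_0=\tau^R$, by transversality. Since $Y$ is contractible and $\tau_0$ vanishes at a point, $\tau_0$ maps to zero in $\K^r(Y)$. Hence $\theta$ maps to zero in $\K^r(P)$.
\end{proof}

For $(Y,N_0)=(\R^r,\{0\})$ this covers the multi-partitioned manifolds of \cite{EW}, without any bounds on the derivatives of $f$. For $f=\mathrm{id}$ it covers all $\K$-oriented submanifolds of positive codimension in $Y$.

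\section{Application to positive scalar curvature}

Controlled neighborhoods and Roe algebras continue to refer to $g$.

\begin{thm}\label{thm:main}
Let $g'$ be a complete metric such that the identity $(M,g')\to(M,g)$ is uniformly expansive. Assume one of the following.
\begin{enumerate}
\item[(i)] The Thom class is coarse and $g'$ has uniformly positive scalar curvature.
\item[(ii)] The Thom class is a coarse boundary and $g'$ has uniformly positive scalar curvature outside of a controlled neighborhood of $N$.
\end{enumerate}
Then $i_*\ind(D_N)=0$ in $\K_{m-r}(\Roe(N\subset M;A))$.
\end{thm}

\begin{proof}
Choose $\lambda'$ so large that $Z=\{\scal_{g'}\le Cm^2/\lambda'^2\}$ is empty in case (i) and lies in a controlled neighborhood of $N$ in case (ii). Choose $\lambda$ such that every $g'$-ball of radius $\lambda'$ lies in a $g$-ball of radius $\lambda$. Take $\cU$, $R$ and $\theta$ from Definition~\ref{def:coarse} for this $\lambda$. Theorem~\ref{thm:nerve}, applied to $g'$, gives $\Phi_*[D_M]=\iota_*y$ with $y\in\K_m(P_Z)$, where $\iota\colon P_Z\to P$ is the inclusion.

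Give $P$ the metric of Section~\ref{sec:nerves}. Let $Y\subset P$ be a closed controlled neighborhood of $\Phi(N)$ which contains $P\setminus P^R$, $P_Z$ and the image of the closed $R$-neighborhood of $N$. By \eqref{eq:thom} and \eqref{eq:cap}, we have in $\K_{m-r}(Y)$
\[
\Phi_*i_*[D_N]=\Phi_*\bigl(\Phi^*\theta\cap[D_M]\bigr)=\theta\cap\iota_*y=\iota_*\bigl(\iota^*\theta\cap y\bigr),
\]
where $\iota^*\theta$ is taken in the absolute group $\K^r(P_Z)$. The right hand side vanishes. In case (i) this is because $P_Z$ is empty, and in case (ii) because $\iota^*\theta=0$.

Now apply the assembly map. For the subspace metric on $N$, the map $\Phi\colon N\to Y$ is a coarse equivalence. It therefore induces an isomorphism on the $\K$-theory of Roe algebras, and $i_*\ind(D_N)=0$ follows.
\end{proof}

For compact submanifolds and rational conclusions, a homological condition suffices. Call $M$ \emph{uniformly acyclic up to degree $r$} if for each $R$ there is $R'$ such that $\tilde H_q(B_R(x);\Q)\to\tilde H_q(B_{R'}(x);\Q)$ is zero for all $x$ and all $q\le r$. Conditions of this type were used for wrong way maps in \cite{Engel}.

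\begin{cor}\label{cor:acyclic}
Let $M$ be uniformly acyclic up to degree $r\ge1$ and have uniformly positive scalar curvature outside of a compact set. Then $\langle\hat A(M)\cup c,[M]\rangle=0$ for all $c\in H^r_c(M;\Q)$. In particular, $\hat A(N)=0$ for every compact submanifold $N$ of codimension $r$ with trivial normal bundle.
\end{cor}

\begin{proof}
Choose a uniformly bounded cover for which the set $Z$ in Theorem~\ref{thm:nerve} is compact. Then $P_Z$ is finite. By uniform acyclicity and induction on the degree, there is a chain map $\Psi$ from the rational simplicial chains of $P$ of degree at most $r+1$ to the singular chains of $M$ which sends each simplex to a chain within uniformly bounded distance of its members. In the same way, on a fine triangulation of $M$, we find a chain homotopy of bounded displacement from $\Psi\Phi_*$ to the identity in degrees at most $r$.

Thus $c_P=\Psi^*c\in H_c^r(P;\Q)$ satisfies $\Phi^*c_P=c$. It vanishes in $H^r(P;\Q)$, since $H^r(M;\Q)=0$. A positive multiple $kc_P$ is the Chern character of a compactly supported complex $\K$-theory class $\theta$ on $P$, and $\theta|_{P_Z}$ is torsion. By Theorem~\ref{thm:nerve}, the pairing of $\theta$ with the untwisted class $\Phi_*[D_M]$ is zero. By the index theorem it equals $\pm k\langle\hat A(M)\cup c,[M]\rangle$. For the last statement take $c$ to be the Poincar\'e dual of $N$.
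\end{proof}

The final consequence concerns Gromov's filling radius. An integral bound without a spin assumption, but with an unspecified dependence on $m$, is proved in \cite{OW} for $m\ge4$.

\begin{cor}\label{cor:fill}
If $M$ is a closed spin manifold with $\scal\ge\sigma>0$, then its rational filling radius is at most $2\sqrt C\,m/\sqrt\sigma$.
\end{cor}

\begin{proof}
Let $\lambda>\sqrt C\,m/\sqrt\sigma$ and cover $M$ by the balls of radius $2\lambda$ about a maximal $\lambda$-separated set $\{x_j\}$. By Theorem~\ref{thm:nerve} and the Chern character, $\Phi_*[M]=0$ in $H_m(P;\Q)$. The affine map $P\to L^\infty(M)$ sending the $j$-th vertex to $\dist(x_j,\cdot)$ takes values in the $2\lambda$-neighborhood of the Kuratowski embedding of $M$. Its composition with $\Phi$ is linearly homotopic to that embedding within the same neighborhood. Hence $[M]$ bounds rationally there.
\end{proof}

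\begin{thebibliography}{MWXYZ}
\bibitem[BJ]{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris 296 (1983).
\bibitem[BG]{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992).
\bibitem[Ebe]{Ebert} J. Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.
\bibitem[Eng]{Engel} A. Engel, \emph{Wrong way maps in uniformly finite homology and homology of groups}, J. Homotopy Relat. Struct. 13 (2018).
\bibitem[EW]{EW} A. Engel and C. Wulff, \emph{The relative index in coarse index theory and submanifold obstructions to uniform positive scalar curvature}, arXiv:2506.14301.
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
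\bibitem[GY]{GY} H. Guo and G. Yu, \emph{Covering complexity, scalar curvature, and quantitative $K$-theory}, Pure Appl. Math. Q. 19 (2023).
\bibitem[HPS]{HPS} B. Hanke, D. Pape and T. Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier 65 (2015).
\bibitem[HR]{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.
\bibitem[HdK]{HdK} P. Hochs and T. de Kok, \emph{A partitioned manifold index theorem for noncompact hypersurfaces}, arXiv:2507.16591.
\bibitem[Kas]{Kasparov} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).
\bibitem[MWXYZ]{MWXYZ} Q. Ma, J. Wang, Z. Xie, G. Yu and B. Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.
\bibitem[NSZ]{NSZ} M. Nitsche, T. Schick and R. Zeidler, \emph{Transfer maps in generalized group homology via submanifolds}, Doc. Math. 26 (2021).
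\bibitem[Ope-a]{OCN} OpenAI, \emph{A counterexample to the coarse Novikov conjecture}, preprint, September 2026, \url{github.com/openai/math}.
\bibitem[Ope-b]{ORI} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 2026, ibid.
\bibitem[Ope-c]{OW} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, September 2026, ibid.
\bibitem[Ope-d]{OS} OpenAI, \emph{Spectral scalar curvature and uniform Urysohn width}, preprint, October 2026, ibid.
\bibitem[Per]{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem[Roe96]{Roe96} J. Roe, \emph{Index theory, coarse geometry, and topology of manifolds}, CBMS Regional Conference Series 90, 1996.
\bibitem[Roe16]{Roe16} J. Roe, \emph{Positive curvature, partial vanishing theorems and coarse indices}, Proc. Edinb. Math. Soc. 59 (2016).
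\bibitem[SZ]{SZ} T. Schick and M. E. Zadeh, \emph{Large scale index of multi-partitioned manifolds}, arXiv:1308.0742.
\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981).
\bibitem[WXY]{WXY} J. Wang, Z. Xie and G. Yu, \emph{Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension}, Comm. Pure Appl. Math. 77 (2024).
\end{thebibliography}

\end{document}
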